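\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cI{\mathcal{I}}
\def\cH{\mathcal{H}^{n-1}}
\def\ball{B^n_2}
\def\sphere{S^{n-1}}
\def\vrad{\mathrm{vrad}}
\def\conv{\mathrm{conv}}
\def\eps{\varepsilon}
\def\hG{\widehat{G}}
\def\hT{\widehat{T}}
\def\hV{\widehat{V}}
\def\hPhi{\widehat{\Phi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Uniqueness and sharp continuity of the Orlicz-Petty bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu, Hong and Ye proved that the Orlicz geominimal surface areas are continuous, and that the Orlicz-Petty bodies are unique when the function $\phi$ is convex. We show that, under their hypothesis, the Orlicz geominimal surface areas are locally Lipschitz, and that the right condition for uniqueness is the strict convexity of $\phi(e^t)$. In particular, the $L_p$ Petty body is unique for all $p>0$. It is a locally H\"older function of the convex body with exponent $1/(n+1)$, and this exponent is optimal for every $n\geq 2$ and every $p>0$. For every negative $p\neq -n$, we prove that convex bodies with positive continuous curvature function have $L_p$ Petty bodies, which need not be unique.
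\end{abstract}

\section{Introduction}

The Orlicz-Brunn-Minkowski theory replaces the powers $t^p$ of the $L_p$ theory by more general functions $\phi$. One of its basic notions is the Orlicz mixed volume \cite{GHW, XJL} of two convex bodies $K, L\subset\bbR^n$ with the origin in their interiors:
\begin{equation}\label{mixed}
V_\phi(K,L)=\frac1n\int_{\sphere}\phi\Big(\frac{h_L(u)}{h_K(u)}\Big)h_K(u)\,dS_K(u).
\end{equation}
Here $h_K$ is the support function and $S_K$ is the surface area measure of $K$. Minimizing $nV_\phi(K,L)$ over all $L$ whose polar body has the volume of the unit ball gives the Orlicz geominimal surface area $G_\phi(K)$ \cite{YeOrlicz, YJL}. The minimizers are the Orlicz-Petty bodies of $K$. The case $\phi(t)=t$ goes back to Petty \cite{Petty}. The case $\phi(t)=t^p$ is due to Lutwak \cite{Lutwak} for $p>1$ and to Ye \cite{YeLp} for $p<1$.

Zhu, Hong and Ye \cite{ZHY} introduced a homogeneous version $\hG_\phi$, and worked with the class $\hPhi_1$ of increasing functions for which $\phi(t^{-1/n})$ is strictly convex. This class contains $t^p$ for all $p>0$. Their main theorem \cite[Theorem 4.1]{ZHY} says that $\hG_\phi$ is continuous in the Hausdorff distance $d_H$ for $\phi\in\hPhi_1$. They also proved that Orlicz-Petty bodies exist for $\phi\in\hPhi_1$, and that they are unique and depend continuously on $K$ if $\phi$ is convex. Luo, Ye and Zhu \cite{LYZ} extended these questions to general measures, obtaining existence for increasing $\phi$ and uniqueness for convex $\phi$. Xing, Ye and Zhu \cite{XYZ} extended them to general dual volumes. To our knowledge, uniqueness has remained open for $t^p$ with $0<p<1$, and no modulus of continuity for the Petty bodies has been given, even for $p=1$.

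In Section \ref{sec-lip} we find the optimal modulus in the main theorem of \cite{ZHY}, with no additional hypothesis. Theorem \ref{thm-lip} states: {\em if $\phi\in\hPhi_1$, then $\hG_\phi$ and $G_\phi$ are locally Lipschitz with respect to the Hausdorff distance.} For $\phi(t)=t$ this follows from the monotonicity of mixed volumes. In general, the estimate of Hug and Schneider \cite{HS2} for surface area measures gives only the exponent $1/2$. The gain comes from writing the integrand in (\ref{mixed}) as a difference of support functions.

Section \ref{sec-petty} contains our main results on the Orlicz-Petty bodies. Theorem \ref{thm-unique} states: {\em every convex body has exactly one nonhomogeneous Orlicz-Petty body if and only if $\phi(e^t)$ is strictly convex.} The same condition characterizes uniqueness of the homogeneous Orlicz-Petty bodies for all the normalizations $\phi(bt)/\phi(b)$, $b>0$, simultaneously. Thus uniqueness holds for all $t^p$ with $p>0$, while it fails for some $\phi\in\hPhi_1$. The key tool is Saroglou's dual logarithmic Brunn-Minkowski inequality \cite{Sar}. For the $L_p$ Petty body $T_pK$, Theorems \ref{thm-holder} and \ref{thm-sharp} then give: {\em if $p>0$ and $r\ball\subset K,K'\subset R\ball$, then
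$$d_H(T_pK,T_pK')\leq C(n,p,r,R)\, d_H(K,K')^{\frac1{n+1}},$$
and the exponent cannot be increased for any $n\geq2$ or any $p>0$.} The estimate holds for a class of Orlicz functions that includes all the convex ones. Stability results for the different problem of recovering $K$ from $S_K$ can be found in \cite{BMR, HS1}. Those papers also test measures against support functions, and \cite{BMR} deduces stability from the growth of a functional near its optimizer, as we do.

Negative exponents are treated in Section \ref{sec-neg}. In \cite[Section 6]{ZHY}, existence and continuity were proved for $-1<p<0$ and only for the modified problem in which $L$ is origin-symmetric. The unmodified problem was described there as apparently out of reach, even for smooth $K$. Theorem \ref{thm-neg} states: {\em for every negative $p\neq-n$, every convex body with positive continuous curvature function has an $L_p$ Petty body.} The main point is to keep the origin away from the boundary of the polar of an optimizer. We also extend the continuity results to this range under curvature bounds, and show that uniqueness fails throughout it.

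\section{Background and Notation}\label{sec-back}

Throughout, $n\geq 2$. Standard facts on convex bodies can be found in \cite{Sch}. We write $|K|$ for volume, $\ball$ for the Euclidean unit ball, $\omega_n=|\ball|$, and $\vrad(K)=(|K|/\omega_n)^{1/n}$. The spherical measure is $\sigma$, and $\|\cdot\|_2$ is the norm of $L^2(\sigma)$. Let $\cK_0$ be the set of convex bodies with the origin in their interiors, and let
$$\cK(r,R)=\{K\in\cK_0: r\ball\subset K\subset R\ball\},\qquad \cL=\{L\in\cK_0: |L^\circ|=\omega_n\},$$
where $L^\circ$ is the polar body. The radial function of $L^\circ$ is $\rho_{L^\circ}=1/h_L$, so
\begin{equation}\label{polar-volume}
|L^\circ|=\frac1n\int_{\sphere}h_L^{-n}\,d\sigma .
\end{equation}
The sets $\cK(r,R)$ and $\cL\cap\cK(r,R)$ are compact for the distance $d_H(K,K')=\|h_K-h_{K'}\|_\infty$. The functional $V_\phi$ is continuous on $\cK_0\times\cK_0$, by the weak continuity of surface area measures. For a positive continuous function $f$ on $\sphere$, the Aleksandrov body $[f]=\{x:\langle x,u\rangle\leq f(u)\text{ for all }u\in\sphere\}$ satisfies $h_{[f]}\leq f$ and $[f]^\circ=\conv\{u/f(u):u\in\sphere\}$.

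Let $\cI$ be the set of continuous strictly increasing functions $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$, $\phi(1)=1$ and $\phi(\infty)=\infty$. Let $\hPhi_1$ consist of those $\phi\in\cI$ for which $\phi(t^{-1/n})$ is strictly convex. The following notions are those of \cite{ZHY}, with the superscript ``orlicz'' omitted.

\begin{definition}
Let $\phi\in\cI$ and $K,L\in\cK_0$. The homogeneous Orlicz mixed volume $\hV_\phi(K,L)$ is the unique $\lambda>0$ such that $V_\phi(K,n|K|\lambda^{-1}L)=|K|$. Put
$$G_\phi(K)=\inf_{L\in\cL}nV_\phi(K,L),\qquad \hG_\phi(K)=\inf_{L\in\cL}\hV_\phi(K,L).$$
The sets of minimizers are denoted by $T_\phi K$ and $\hT_\phi K$. Their elements are the nonhomogeneous and the homogeneous Orlicz-Petty bodies of $K$, respectively.
\end{definition}

A set with one element is identified with that element. For $\phi(t)=t^p$ we use the subscript $p$. In this case $T_pK=\hT_pK$.

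If $N\in\cK_0$ and $|N^\circ|\leq\omega_n$, then $\theta=\vrad(N^\circ)\leq1$ and $\theta N\in\cL$. Hence
\begin{equation}\label{shrink}
G_\phi(K)\leq nV_\phi(K,\theta N)\leq nV_\phi(K,N),
\end{equation}
and the last inequality is strict if $\theta<1$. As a consequence (cf.\ \cite[Proposition 4.4]{ZHY}), if $K$ is a polytope with facet normals $u_1,\dots,u_m$ and $M\in T_\phi K$, then
\begin{equation}\label{polytope}
M=\{x:\langle x,u_i\rangle\leq h_M(u_i),\ 1\leq i\leq m\}.
\end{equation}
Indeed, the right side contains $M$ and gives the same value of $V_\phi(K,\cdot)$. Note also that a unique Petty body inherits every orthogonal symmetry of $K$.

In Sections \ref{sec-lip} and \ref{sec-petty}, the letters $c,C$ denote positive constants that depend only on $n,\phi,r,R$ and may change from line to line.

\section{The Lipschitz continuity of the Orlicz geominimal surface areas}\label{sec-lip}

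We begin with a reduction of the homogeneous problem to the nonhomogeneous one. The existence and boundedness assertions below are essentially those of \cite{LYZ, ZHY}. For $K\in\cK_0$, let
$$a(K)=n|K|/\hG_\phi(K).$$

\begin{lemma}\label{lem-bounds}
Let $\phi\in\cI$ and $0<r<R$. There are $0<r'<R'$ such that every $K\in\cK(r,R)$ satisfies $\emptyset\neq T_\phi K\subset\cK(r',R')$ and $r'\leq a(K)\leq R'$. Moreover,
\begin{equation}\label{reduction}
\min_{L\in\cL}V_\phi(K,a(K)L)=|K|\qquad\text{and}\qquad \hT_\phi K=T_\phi\big(K/a(K)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\sphere$, the integral $\int\langle u,v\rangle_+\,dS_K(u)$ is the area of the projection of $K$ to $v^\perp$, so it is at least $\omega_{n-1}r^{n-1}$. Since $S_K(\sphere)\leq C$, we get $S_K(\{u:\langle u,v\rangle\geq c\})\geq c$. For $L\in\cK_0$ let $R_L=\max h_L$, and choose $v$ with $R_Lv\in L$. Then $h_L(u)\geq R_L\langle u,v\rangle$, and therefore
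\begin{equation}\label{coercive}
V_\phi(K,L)\geq c\,\phi(cR_L).
\end{equation}
If $L\in\cL$ and $R_L\leq C$, then $L^\circ$ contains $C^{-1}\ball$ and has volume $\omega_n$. So $L^\circ$ is bounded, that is, $L\supset c\ball$. As $V_\phi(K,\ball)\leq C$, inequality (\ref{coercive}) confines the minimization of $V_\phi(K,\cdot)$ to a compact set $\cL\cap\cK(r',R')$. This proves the assertion on $T_\phi K$.

For $L\in\cL$ let $a_L=n|K|/\hV_\phi(K,L)$. Then $V_\phi(K,a_LL)=|K|$ and $a(K)=\sup_La_L$. Since $V_\phi(K,r\ball)\leq|K|$, we have $a_{\ball}\geq r$. By (\ref{coercive}), $a_LR_L\leq C$, and $R_L\geq1$ by (\ref{polar-volume}). Hence $r\leq a(K)\leq C$. The bodies $L$ with $a_L\geq r$ lie in a compact subset of $\cL$, so the supremum is attained. Thus $V_\phi(K,a(K)L)\geq|K|$ on $\cL$, with equality exactly on the nonempty set $\hT_\phi K$. Finally, $V_\phi(K,aL)=a^nV_\phi(K/a,L)$ for $a>0$, and (\ref{reduction}) follows.
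\end{proof}

\begin{lemma}\label{lem-phi}
Let $\phi\in\hPhi_1$ and let $I\subset(0,\infty)$ be a compact interval. The difference quotients of $\phi$ on $I$ lie between two positive constants, and $\phi(t)+At^{-n}$ is convex on $I$ for some $A>0$.
\end{lemma}

\begin{proof}
The function $F(s)=\phi(s^{-1/n})$ is convex and strictly decreasing on $(0,\infty)$. On a compact interval, its difference quotients therefore lie in some $[-A,-A^{-1}]$, and $F(s)+As$ is convex and nondecreasing there. Now substitute the convex function $s=t^{-n}$.
\end{proof}

The next estimate applies to every $\phi\in\hPhi_1$, by Lemma \ref{lem-phi}, and also to $t^p$ for every real $p$.

\begin{proposition}\label{prop-lip}
Suppose that, on each compact subinterval of $(0,\infty)$, $\phi$ is a difference of two convex Lipschitz functions. Then, for $K,K',L\in\cK(r,R)$,
$$|V_\phi(K,L)-V_\phi(K',L)|\leq C\,d_H(K,K').$$
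\end{proposition}

\begin{proof}
Let $\delta=d_H(K,K')$. Since (\ref{mixed}) is linear in $\phi$, we may assume that $\phi$ is convex and Lipschitz on $I=[r/R,R/r]$. Then $\phi(t)=\sup_j(\alpha_jt+\beta_j)$ on $I$, with $|\alpha_j|,|\beta_j|\leq D$ for some constant $D$. Hence
$$f:=h_K\,\phi(h_L/h_K)=\sup_j\big((\alpha_j+D)h_L+(\beta_j+D)h_K\big)-D(h_K+h_L).$$
Both terms on the right are support functions of compact convex sets $A$ with $0\in A\subset 4DR\ball$. For such $A$, the mixed volume $V_1(K,A)=\frac1n\int h_A\,dS_K$ is increasing and homogeneous of degree $n-1$ in $K$. Since $K'\subset(1+\delta/r)K$ and $K\subset(1+\delta/r)K'$, it follows that $|V_1(K,A)-V_1(K',A)|\leq C\delta$. Consequently,
$$\Big|\int_{\sphere} f\,dS_K-\int_{\sphere} f\,dS_{K'}\Big|\leq C\delta.$$
As $\phi$ is Lipschitz on $I$, we also have $|f-h_{K'}\phi(h_L/h_{K'})|\leq C\delta$ on $\sphere$. The two estimates give the result.
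\end{proof}

\begin{theorem}\label{thm-lip}
Let $\phi\in\hPhi_1$. For all $K,K'\in\cK(r,R)$,
$$|\hG_\phi(K)-\hG_\phi(K')|+|G_\phi(K)-G_\phi(K')|+|a(K)-a(K')|\leq C\,d_H(K,K').$$
\end{theorem}

\begin{proof}
Let $\delta=d_H(K,K')$. If $M\in T_\phi K'$, then Lemma \ref{lem-bounds} and Proposition \ref{prop-lip} give $G_\phi(K)\leq nV_\phi(K,M)\leq G_\phi(K')+C\delta$. Exchanging $K$ and $K'$ proves the estimate for $G_\phi$.

Suppose that $a=a(K)\leq a'=a(K')$, and let $M\in\hT_\phi K'$. By Lemma \ref{lem-bounds}, the bodies $M$, $aM$ and $a'M$ lie in $\cK(c,C)$. By (\ref{reduction}), $V_\phi(K',a'M)=|K'|$ and $V_\phi(K,aM)\geq|K|$. Lemma \ref{lem-phi} and Proposition \ref{prop-lip} now yield
$$c(a'-a)\leq V_\phi(K',a'M)-V_\phi(K',aM)\leq|K'|-|K|+C\delta.$$
Volume is Lipschitz on $\cK(r,R)$. Hence so are $a(\cdot)$ and $\hG_\phi(K)=n|K|/a(K)$.
\end{proof}

No better modulus is possible, since $\hG_\phi(t\ball)=n\omega_nt^{n-1}$ by \cite[Section 3]{ZHY}.

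\section{The Orlicz-Petty bodies: uniqueness and the optimal H\"older exponent}\label{sec-petty}

Subsection \ref{sub-unique} determines when the Orlicz-Petty bodies are unique. Subsection \ref{sub-holder} makes the argument quantitative, and Subsection \ref{sub-sharp} shows that the resulting exponent is optimal.

\subsection{Uniqueness of the Orlicz-Petty bodies}\label{sub-unique}

The following inequality is due to Saroglou \cite[Section 6]{Sar}. We include a short proof.

\begin{lemma}\label{lem-sar}
For $L_0,L_1\in\cK_0$ and $f=\sqrt{h_{L_0}h_{L_1}}$, one has $|[f]^\circ|\leq\sqrt{|L_0^\circ|\,|L_1^\circ|}$.
\end{lemma}

\begin{proof}
By approximation, it suffices to bound the volume of $P=\conv\{u/f(u):u\in U\}$, where $U\subset\sphere$ is finite and $P\in\cK_0$. Triangulate $\partial P$ using its vertices. For a simplex $\Delta$ of the triangulation with vertex directions $u_1,\dots,u_n$ and a positive function $g$, let $\Delta(g)=\conv\{0,u_1/g(u_1),\dots,u_n/g(u_n)\}$. Its volume is $|\det(u_1,\dots,u_n)|/(n!\prod_ig(u_i))$. Hence
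$$|P|=\sum_\Delta|\Delta(f)|=\sum_\Delta\sqrt{|\Delta(h_{L_0})|\,|\Delta(h_{L_1})|}.$$
For $j=0,1$, the simplices $\Delta(h_{L_j})$ lie in $L_j^\circ$. They have disjoint interiors, because the cones they span do. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

For $\phi\in\cI$ and $b>0$, let $\phi_b(t)=\phi(bt)/\phi(b)$. Then $\phi_b\in\cI$ and $\phi_1=\phi$.

\begin{theorem}\label{thm-unique}
For $\phi\in\cI$, the following are equivalent.

\noindent (i) The function $\phi(e^t)$ is strictly convex on $\bbR$.

\noindent (ii) The set $T_\phi K$ has exactly one element for every $K\in\cK_0$.

\noindent (iii) The set $\hT_{\phi_b}K$ has exactly one element for every $K\in\cK_0$ and every $b>0$.

\noindent If these conditions hold, then $\phi\in\hPhi_1$ and the maps $T_\phi,\hT_\phi:\cK_0\to\cK_0$ are continuous. In particular, the $L_p$ Petty body is unique for every $p>0$.
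\end{theorem}

\begin{proof}
Assume (i), let $M_0,M_1\in T_\phi K$, and put $f=\sqrt{h_{M_0}h_{M_1}}$. By Lemma \ref{lem-sar}, (\ref{shrink}) and $h_{[f]}\leq f$,
$$G_\phi(K)\leq\int_{\sphere}\phi\Big(\frac f{h_K}\Big)h_K\,dS_K\leq\frac n2\big(V_\phi(K,M_0)+V_\phi(K,M_1)\big)=G_\phi(K).$$
Strict convexity forces $h_{M_0}=h_{M_1}$ almost everywhere with respect to $S_K$. Hence $N=(M_0+M_1)/2$ satisfies $nV_\phi(K,N)=G_\phi(K)$. If $M_0\neq M_1$, then $|N^\circ|<\omega_n$ by (\ref{polar-volume}), which contradicts (\ref{shrink}). This proves (ii). Each $\phi_b$ also satisfies (i), so (iii) follows from (\ref{reduction}).

Suppose that (i) fails. Since $\phi$ is continuous, there are $b>0$ and $\lambda>1$ with
\begin{equation}\label{failure}
\phi(b\lambda)+\phi(b/\lambda)\leq2\phi(b).
\end{equation}
Let $Z$ be the dilate of $[-1,1]^n$ that belongs to $\cL$. If a dilate of $Z$ has a unique nonhomogeneous Orlicz-Petty body, for any function in $\cI$, then that body is $Z$, by (\ref{polytope}) and symmetry. By (\ref{reduction}), the same is true in the homogeneous case. Let $Z'=\mathrm{diag}(\lambda,\lambda^{-1},1,\dots,1)Z$. Then $Z'\in\cL$, $Z'\neq Z$, and
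$$V_\phi(Z/b,Z')=\frac{|Z/b|}n\big(\phi(b\lambda)+\phi(b/\lambda)+(n-2)\phi(b)\big)\leq V_\phi(Z/b,Z).$$
So (ii) fails. The same calculation gives $V_{\phi_b}(Z,Z')\leq|Z|$, that is, $\hV_{\phi_b}(Z,Z')\leq n|Z|=\hV_{\phi_b}(Z,Z)$. So (iii) fails too.

Finally, assume (i). Then $\phi(t^{-1/n})=\phi(e^{-(\log t)/n})$ is strictly convex, so $\phi\in\hPhi_1$. If $K_i\to K$ in $\cK_0$, the bodies $T_\phi K_i$ lie in a compact subset of $\cL$ by Lemma \ref{lem-bounds}. Every limit point $M$ satisfies $nV_\phi(K,M)=G_\phi(K)$ by Theorem \ref{thm-lip}, and hence $M=T_\phi K$. Thus $T_\phi$ is continuous, and so is $\hT_\phi$ by (\ref{reduction}) and Theorem \ref{thm-lip}.
\end{proof}

\noindent{\bf Remark.} Let $\phi(t)=et/2$ for $t\leq1/e$ and $\phi(t)=1+\frac12\log t$ for $t\geq1/e$. Then $\phi\in\hPhi_1$, and (\ref{failure}) holds with $b=1$ and $\lambda=e$. So the cube has more than one homogeneous Orlicz-Petty body for this $\phi$. We do not determine the exact condition for uniqueness of $\hT_\phi K$ under one fixed normalization.

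The proof that (i) implies (ii) uses no special property of the measure $S_K$. It therefore also extends the uniqueness in the polar Orlicz-Minkowski problem \cite[Theorem 3.1]{LYZ} from convex $\phi$ to all $\phi$ satisfying (i).

\subsection{H\"older continuity of the Orlicz-Petty bodies}\label{sub-holder}

Let $\hPhi_*$ be the set of $\phi\in\cI$ such that, for each compact interval $I\subset(0,\infty)$, there is $c_I>0$ with
\begin{equation}\label{strong}
\phi(\sqrt{st})\leq\frac{\phi(s)+\phi(t)}2-c_I(s-t)^2\qquad\text{for } s,t\in I.
\end{equation}
Such functions satisfy condition (i) of Theorem \ref{thm-unique}. Clearly $t^p\in\hPhi_*$ for all $p>0$. Every convex $\phi\in\cI$ also belongs to $\hPhi_*$, because its slopes on $I$ have a positive lower bound and $\frac{s+t}2-\sqrt{st}=\frac12(\sqrt s-\sqrt t)^2$.

\begin{proposition}\label{prop-growth}
Let $\phi\in\hPhi_*$, $K\in\cK(r,R)$, $M=T_\phi K$ and $L\in\cL\cap\cK(r,R)$. Then
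$$c\,d_H(L,M)^{n+1}\leq\|h_L-h_M\|_2^2\leq C\big(V_\phi(K,L)-V_\phi(K,M)\big).$$
\end{proposition}

\begin{proof}
Put $g=h_L-h_M$ and $D=V_\phi(K,L)-V_\phi(K,M)$. By Lemma \ref{lem-bounds}, $M\in\cK(c,C)$. The first inequality is of Vitale's type \cite{Vitale}. Since $g$ is $C$-Lipschitz and $\|g\|_\infty\leq C$, we have $|g|\geq\|g\|_\infty/2$ on a cap of radius $c\|g\|_\infty$. Integrating $g^2$ over this cap proves it.

For the second inequality we compare $M$ with two different means. First, Lemma \ref{lem-sar}, (\ref{shrink}) and (\ref{strong}) give
$$V_\phi(K,M)\leq\frac1n\int_{\sphere}\phi\Big(\frac{\sqrt{h_Lh_M}}{h_K}\Big)h_K\,dS_K\leq V_\phi(K,M)+\frac D2-c\int_{\sphere}g^2\,dS_K.$$
Hence $\int g^2\,dS_K\leq CD$.

Next let $N=(L+M)/2$. By Lemma \ref{lem-phi}, $\phi(\frac{s+t}2)\leq\frac{\phi(s)+\phi(t)}2+C(s-t)^2$ on the relevant compact interval. Therefore
$$V_\phi(K,N)\leq V_\phi(K,M)+\frac D2+C\int_{\sphere}g^2\,dS_K\leq V_\phi(K,M)+CD.$$
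The function $t^{-n}$ is strongly convex on compact intervals, so (\ref{polar-volume}) gives $|N^\circ|\leq\omega_n-c\|g\|_2^2$. Thus $\theta=\vrad(N^\circ)$ satisfies $c\leq\theta\leq1-c\|g\|_2^2$. By (\ref{shrink}) and Lemma \ref{lem-phi},
$$V_\phi(K,M)\leq V_\phi(K,\theta N)\leq V_\phi(K,N)-c(1-\theta)\leq V_\phi(K,M)+CD-c\|g\|_2^2,$$
as required.
\end{proof}

\begin{theorem}\label{thm-holder}
Let $\phi\in\hPhi_*$ and $K,K'\in\cK(r,R)$. Then
$$d_H(T_\phi K,T_\phi K')\leq C\,d_H(K,K')^{\frac1{n+1}}\qquad\text{and}\qquad\|h_{T_\phi K}-h_{T_\phi K'}\|_2\leq C\,d_H(K,K')^{\frac12}.$$
The same estimates hold for $\hT_\phi$.
\end{theorem}

\begin{proof}
Let $M=T_\phi K$ and $M'=T_\phi K'$. Both lie in $\cK(r',R')$ by Lemma \ref{lem-bounds}. Proposition \ref{prop-lip} and the minimality of $M'$ give
$$V_\phi(K,M')-V_\phi(K,M)\leq V_\phi(K',M')-V_\phi(K',M)+C\,d_H(K,K')\leq C\,d_H(K,K').$$
Now apply Proposition \ref{prop-growth} with $L=M'$, after enlarging $\cK(r,R)$ so that it contains $\cK(r',R')$. For $\hT_\phi$, use (\ref{reduction}) and note that $K\mapsto K/a(K)$ is a Lipschitz map from $\cK(r,R)$ to $\cK(c,C)$, by Theorem \ref{thm-lip}.
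\end{proof}

\subsection{Optimality of the exponents}\label{sub-sharp}

Our example is a cube with two very flat roofs, whose ridges are cut off by long thin facets. A tiny change in the depth of the cut moves the corresponding facets of the Petty body by a much larger amount.

\begin{theorem}\label{thm-sharp}
Let $n\geq2$ and $p>0$. There are a constant $c>0$ and pairs of distinct origin-symmetric polytopes $K,K'$, arbitrarily close to $[-1,1]^n$, such that
$$d_H(T_pK,T_pK')\geq c\,d_H(K,K')^{\frac1{n+1}}\qquad\text{and}\qquad\|h_{T_pK}-h_{T_pK'}\|_2\geq c\,d_H(K,K')^{\frac12}.$$
\end{theorem}

\begin{proof}
In this proof, constants depend only on $n$ and $p$, the number $\ell>0$ is sufficiently small, and the index $j$ runs over $1,\dots,n-1$. For $0<s\leq1/4$ let
$$K_s=\Big\{x:\ |x_j|\leq1\text{ for all }j,\quad |x_n|\leq1-\ell\max\big\{s,|x_1|,|x_2|-\tfrac12,\dots,|x_{n-1}|-\tfrac12\big\}\Big\}.$$
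(For $n=2$ the maximum has only its first two entries.) Then $K_s\in\cK(1/2,\sqrt n)$, and
\begin{equation}\label{Ks}
d_H(K_s,K_{s'})\leq\ell|s-s'|.
\end{equation}
The facet normals of $K_s$ have the directions $\pm e_j$, $\pm e_n\pm\ell e_j$ and $\pm e_n$. Each facet of the second kind has area at least $c$. Each of the last two facets has area $2s(1+2s)^{n-2}$.

Let $M=M_s=T_pK_s\in\cK(r',R')$. It minimizes the dilation invariant functional
$$\mathcal{J}(L)=\frac1p\log V_p(K_s,L)+\frac1n\log|L^\circ|$$
over $\cK_0$. By uniqueness, $M$ is symmetric in all coordinate hyperplanes. By (\ref{polytope}),
\begin{equation}\label{M}
M=\{x:\ |x_j|\leq\alpha_j,\ \ |x_n|+\ell|x_j|\leq\beta_j\ \text{ for all }j,\ \ |x_n|\leq\tau\},
\end{equation}
where $\alpha_j=h_M(e_j)$, $\beta_j=h_M(e_n+\ell e_j)$ and $\tau=h_M(e_n)$. Put $\gamma_j=\beta_j-\ell\alpha_j$ and $\gamma=\min_j\gamma_j$. Sublinearity and symmetry give $\gamma_j\leq\tau\leq\beta_j$, and $\gamma>0$ for small $\ell$. So the point $x^*=(\alpha_1,\dots,\alpha_{n-1},\gamma)$ lies in $M$. We shall use the following fact: if $y$ is a nonnegative combination of normals of constraints that are active at a point $x$ of a polytope $P$, then $h_P(y)=\langle x,y\rangle$.

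\vskip 2mm\noindent{\em Step 1: all the $\gamma_j$ are equal.} Suppose that $\gamma_k>\gamma$. For small $\eps\in(0,\gamma_k-\gamma)$, let $M^\eps$ be obtained by replacing $\beta_k$ with $\beta_k-\eps$ in (\ref{M}). The facet of $K_s$ with normal $e_n+\ell e_k$ has area at least $c$, so
$$V_p(K_s,M^\eps)\leq V_p(K_s,M)-c\eps.$$
Since $(1-\eps/\beta_k)M\subset M^\eps\subset M$, we have $0\leq h_M-h_{M^\eps}\leq C\eps$. Moreover, $x^*\in M^\eps$. Choose $i$ with $\gamma_i=\gamma$. A vector $y$ in the positive orthant with $y_j\geq\ell y_n$ for all $j$ is a nonnegative combination of $e_n+\ell e_i$ and the $e_j$. Thus $h_{M^\eps}(y)=\langle x^*,y\rangle=h_M(y)$. By symmetry, the two support functions differ only where $|u_j|<\ell|u_n|$ for some $j$, and this set has spherical measure at most $C\ell$. By (\ref{polar-volume}), $|(M^\eps)^\circ|\leq\omega_n+C\ell\eps$. Hence $\mathcal{J}(M^\eps)<\mathcal{J}(M)$ for small $\ell$, a contradiction.

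\vskip 2mm\noindent{\em Step 2: variation of $\tau$.} For $t$ in the interval $[\gamma,\min_j\beta_j]$, let $M(t)$ be obtained by replacing $\tau$ with $t$ in (\ref{M}). Split the positive orthant into two cones according to the sign of $\sum_jy_j-\ell y_n$.

The cone $\sum_jy_j\geq\ell y_n$ is generated by the vectors $e_j$ and $e_n+\ell e_j$. By Step 1, all the corresponding constraints are active at $x^*\in M(t)$. So $h_{M(t)}$ does not depend on $t$ in this cone.

The cone $\sum_jy_j\leq\ell y_n$ is generated by $e_n$ and the vectors $e_n+\ell e_j$. The corresponding constraints are active at the point $((\beta_1-t)/\ell,\dots,(\beta_{n-1}-t)/\ell,t)\in M(t)$. So $h_{M(t)}$ is linear in this cone, and the part of $M(t)^\circ$ inside it is the simplex with vertices $0$, $e_n/t$ and $(e_n+\ell e_j)/\beta_j$.

Up to terms independent of $t$, we conclude that
$$|M(t)^\circ|=\frac{2^n\ell^{n-1}}{n!\,t\prod_j\beta_j},\qquad V_p(K_s,M(t))=\frac4n\,s(1+2s)^{n-2}(1-\ell s)^{1-p}\,t^p.$$
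Therefore the derivative of $\mathcal{J}(M(t))$ at $t=\tau$ has the sign of $s-\ell^{n-1}\Theta(s)$, where
$$\Theta(s)=\frac{2^{n-2}\,V_p(K_s,M_s)}{n!\,\omega_n\,\tau^{p+1}(1+2s)^{n-2}(1-\ell s)^{1-p}\prod_j\beta_j}.$$
There are constants with $0<c_0\leq\Theta\leq C_0$. Since $nV_p(K_s,M_s)=G_p(K_s)$, Theorem \ref{thm-lip} and (\ref{Ks}) give
\begin{equation}\label{Theta}
|\Theta(s)-\Theta(s')|\leq C\big(d_H(M_s,M_{s'})+|s-s'|\big).
\end{equation}

\vskip 2mm\noindent{\em Step 3: the choice of $s$ and $s'$.} Let
$$\xi(s)=\frac{\tau-\gamma}\ell=\frac{\tau-\beta_1+\ell\alpha_1}\ell\in[0,\min_j\alpha_j].$$
This function is continuous, by Theorem \ref{thm-unique}. If $s<c_0\ell^{n-1}$, the derivative in Step 2 is negative. Then $\tau$ must be the right endpoint of the interval, so $\xi(s)=\min_j\alpha_j\geq r'$. If $s>C_0\ell^{n-1}$, then in the same way $\xi(s)=0$. Hence there are $s\neq s'$ with $\xi(s)=r'/3$ and $\xi(s')=2r'/3$.

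Put $d=d_H(M_s,M_{s'})$. As $\ell\xi$ is a combination of three support values with bounded coefficients, $d\geq c\ell$. For both parameters, $\tau$ is interior to its interval. So $s=\ell^{n-1}\Theta(s)$ and $s'=\ell^{n-1}\Theta(s')$. For small $\ell$, (\ref{Theta}) now gives $|s-s'|\leq C\ell^{n-1}d$. By (\ref{Ks}),
$$d_H(K_s,K_{s'})\leq C\ell^nd\leq Cd^{\,n+1}.$$
This is the first assertion. The second follows from the first inequality in Proposition \ref{prop-growth}. Both polytopes tend to $[-1,1]^n$ as $\ell\to0$.
\end{proof}

\section{The $L_p$ Petty bodies for negative $p$}\label{sec-neg}

In this section $p=-q$, with $q>0$ and $q\neq n$. We treat only power functions. Following \cite{YeLp, ZHY}, let
$$G_p(K)=\sup_{L\in\cL}nV_p(K,L)\ \ \text{ if }-n<p<0,\qquad G_p(K)=\inf_{L\in\cL}nV_p(K,L)\ \ \text{ if }p<-n.$$
The homogeneous version is $\hG_p(K)=(n|K|)^{1-1/p}G_p(K)^{1/p}$. An $L_p$ Petty body of $K$ is a body in $\cL$ attaining $G_p(K)$. Some regularity of $K$ is needed, since for $-n<p<0$ polytopes have no $L_p$ Petty bodies \cite[Section 6]{ZHY}.

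Suppose that $K$ has a curvature function $f_K$, that is, $dS_K=f_K\,d\sigma$. Put $w=h_K^{1+q}f_K$. For any convex body $Q$, define
$$E_w(Q)=\int_QW(x)\,dx,\qquad\text{where } W(x)=w(x/|x|)\,|x|^{q-n}.$$
For $Q\in\cK_0$, polar coordinates give $nV_p(K,Q^\circ)=qE_w(Q)$. If $w$ is bounded, then $W$ is locally integrable and $E_w$ is continuous in the Hausdorff distance. Let $\kappa$ be the sign of $n-q$. We call $Q$ {\em $w$-extremal} if it maximizes $\kappa E_w$ among all convex bodies of volume $\omega_n$, whether or not they contain the origin.

\begin{lemma}\label{lem-compact}
Let $0\leq w\leq A$. Assume that $\int w\,d\sigma\geq1/A$ if $q<n$, and that $w\geq1/A$ if $q>n$. Then all convex bodies $Q$ with $|Q|=\omega_n$ and $\kappa E_w(Q)\geq\kappa E_w(\ball)$ lie in a ball whose radius depends only on $n,q,A$. In particular, a $w$-extremal body exists.
\end{lemma}

\begin{proof}
Let $|Q_i|=\omega_n$ and $\max_{x\in Q_i}|x|\to\infty$. Then $|Q_i\cap t\ball|\to0$ for each $t>0$. Otherwise, along a subsequence, $Q_i\cap t\ball$ would contain a ball of fixed radius, and convexity would force $|Q_i|\to\infty$. It follows that $\int_{Q_i}|x|^{q-n}dx$ tends to $0$ if $q<n$, and to $\infty$ if $q>n$. Since $E_w(\ball)=\frac1q\int w\,d\sigma$, the bound follows. Existence is then a consequence of the Blaschke selection theorem.
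\end{proof}

We next record two variations of an extremal body $Q$. Let $\nu$ be its outer unit normal, defined almost everywhere on $\partial Q$. For $z\notin Q$, define
$$dm_z(y)=\langle z-y,\nu(y)\rangle_+\,d\cH(y)\ \text{ on }\partial Q,\qquad\overline W_z(y)=n\int_0^1W(z+t(y-z))\,t^{n-1}dt.$$
The nonzero measure $m_z$ is carried by the part of $\partial Q$ that is visible from $z$.

\begin{lemma}\label{lem-var}
Let $w$ be positive and continuous, let $Q$ be $w$-extremal, and put $\Lambda=qE_w(Q)/(n\omega_n)$. For every $z\notin Q$,
\begin{equation}\label{outward}
\kappa\int(\overline W_z-\Lambda)\,dm_z\leq0.
\end{equation}
If $q>1$ or $0\notin Q$, then also
\begin{equation}\label{both}
\kappa\int(\overline W_z-W)\,dm_z\leq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $J(P)=\kappa\int_P(W-\Lambda)\,dx$. If $P$ is a convex body with $\vrad(P)=t$, homogeneity gives $J(P)\leq\kappa E_w(Q)(t^q-\frac qnt^n)$. The right side is largest at $t=1$, where it equals $J(Q)$. So $Q$ maximizes $J$ among all convex bodies.

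Parametrize the cone over $Q$ with apex $z$ by $x=z+t(y-z)$, with $y$ visible from $z$ and $t>0$. Then $dx=t^{n-1}dt\,dm_z(y)$. The body $Q$ corresponds to $1\leq t\leq b(y)$, where $b(y)>1$ for $m_z$-almost all $y$. The set $\conv(Q\cup\{z\})\setminus Q$ corresponds to $t<1$. Thus (\ref{outward}) is the inequality $J(\conv(Q\cup\{z\}))\leq J(Q)$.

Comparison with $Q\cap(z+\lambda(Q-z))$, for $\lambda>1$ close to $1$, gives $\kappa\int_1^\lambda g(t)\,dt\geq0$, where
$$g(t)=t^{n-1}\int_{\{b(y)\geq t\}}\big(W(z+t(y-z))-\Lambda\big)\,dm_z(y).$$
We claim that $g(t)\to\int(W-\Lambda)\,dm_z$ as $t\downarrow1$. If $0\notin Q$ or $q>n$, this holds because $W$ is continuous on $Q$. Let $1<q<n$. Every convex body $P$ satisfies
\begin{equation}\label{area}
\cH(\partial P\cap\rho\ball)\leq n\omega_n\rho^{n-1}\qquad\text{for all }\rho>0.
\end{equation}
Choose $k>1$ with $k(n-q)<n-1$. Applying (\ref{area}) to $P=z+t(Q-z)$ shows that the functions $y\mapsto W(z+t(y-z))$, $1\leq t\leq2$, are bounded in $L^k(m_z)$. The claim follows by uniform integrability. Hence $\kappa\int(W-\Lambda)\,dm_z\geq0$. Subtracting this from (\ref{outward}) gives (\ref{both}).
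\end{proof}

\begin{proposition}\label{prop-interior}
If $w$ is positive and continuous, then every $w$-extremal body contains the origin in its interior.
\end{proposition}

\begin{proof}
Let $Q$ be $w$-extremal. If $0\notin Q$, take $z=0$. Then $\overline W_0=\frac nqW$ and $\kappa(\frac nq-1)>0$, which contradicts (\ref{both}).

Suppose that $0\in\partial Q$. Choose a ball $x_0+r_0\ball\subset Q$. For $\eps>0$, the point $z=-\eps x_0$ is not in $Q$. We magnify by $1/\eps$. Let $Q_\eps=Q/\eps$, let $\overline W=\overline W_{-x_0}$, and let $\mu_\eps$ be the measure on $\partial Q_\eps$ with density $\langle-x_0-y,\nu(y)\rangle_+$. This density is at most $|x_0|$, because $\langle y,\nu(y)\rangle\geq0$. The constants below are independent of $\eps$.

With $u=y/|y|$, we have
$$|y|^{n-q}\,\overline W(y)=n\int_0^1W\Big(tu-\frac{(1-t)x_0}{|y|}\Big)t^{n-1}dt.$$
Let $|y|\to\infty$. If $q>n$, this converges to $\frac nqw(u)$, uniformly in $u$. If $q<n$, restricting the integral to $t\geq t_0$ with $t_0$ small shows that it is at least $\frac nqw(u)-o(1)$, uniformly in $u$. Hence there is $N>0$ such that
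\begin{equation}\label{gain}
\kappa\big(\overline W(y)-W(y)\big)\geq c|y|^{q-n}\qquad\text{for }|y|\geq N.
\end{equation}
We estimate $I_\eps=\int_{\{|y|\geq N\}}|y|^{q-n}\,d\mu_\eps(y)$ from both sides.

\vskip 2mm\noindent{\em Upper bound.} Let $q>1$. By homogeneity, (\ref{both}) becomes $\kappa\int(\overline W-W)\,d\mu_\eps\leq0$. For $|y|<N$, the function $\kappa(\overline W-W)$ is at least $-W$ if $q<n$, and at least $-C$ if $q>n$. By (\ref{area}), its integral over this region is at least $-C$. So (\ref{gain}) gives
\begin{equation}\label{upper1}
I_\eps\leq C\qquad\text{if }q>1.
\end{equation}
If $q\leq1$, then $\kappa=1$, and (\ref{gain}) and (\ref{outward}) give
\begin{equation}\label{upper2}
cI_\eps\leq\int\overline W\,d\mu_\eps\leq\Lambda\eps^{n-q}\mu_\eps(\partial Q_\eps)\leq C\eps^{1-q}.
\end{equation}

\vskip 2mm\noindent{\em Lower bound.} As $\eps\downarrow0$, the bodies $Q_\eps$ increase to a convex cone $\Gamma$. We claim that $\langle y,\nu\rangle\to0$, uniformly over the points $y\in\partial Q_\eps$ in any fixed ball and their outer unit normals $\nu$. Indeed, let $\eps_i\to0$, $y_i\to y$ and $\nu_i\to\nu$. Then $\langle x,\nu\rangle\leq\langle y,\nu\rangle$ for all $x\in\Gamma$. As $\Gamma$ is a cone, $\langle\cdot,\nu\rangle\leq0$ on its closure, which contains $y$. Since $\langle y_i,\nu_i\rangle\geq0$, the claim follows.

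Also, $\langle x_0,\nu\rangle+r_0\leq h_Q(\nu)=\eps\langle y,\nu\rangle$, so
$$\langle-x_0-y,\nu\rangle\geq r_0-(1+\eps)\langle y,\nu\rangle.$$
Thus, in any fixed ball, the density of $\mu_\eps$ is at least $r_0/2$ for small $\eps$.

Near the origin, $\partial Q$ is the graph of a Lipschitz function on $x_0^\perp$ that vanishes at $0$. For fixed $\rho$ and small $\eps$, the surface $\partial Q_\eps$ therefore contains a graph over $\{y'\in x_0^\perp:|y'|\leq\rho\}$ on which $|y'|\leq|y|\leq C|y'|$, with $C$ independent of $\rho$. Letting first $\eps\to0$ and then $\rho\to\infty$, we obtain
$$\liminf_{\eps\to0}I_\eps\geq c\int_N^\infty t^{q-2}\,dt.$$
The right side is always positive, and it is infinite for $q\geq1$. This contradicts (\ref{upper1}) if $q>1$, and (\ref{upper2}) if $q\leq1$.
\end{proof}

\begin{theorem}\label{thm-neg}
Let $p<0$ and $p\neq-n$.

\noindent (i) Every $K\in\cK_0$ with positive continuous curvature function has an $L_p$ Petty body.

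\noindent (ii) Let $\mathcal F$ be a compact subset of $C(\sphere)$ consisting of positive functions. Then $G_p$ and $\hG_p$ are Lipschitz, with respect to $d_H$, on $\{K\in\cK(r,R):f_K\in\mathcal F\}$.

\noindent (iii) Let $K_i\to K$ in $\cK_0$ with $f_{K_i}\leq A$. If $p<-n$, assume also that $f_{K_i}\geq1/A$. Then $G_p(K_i)\to G_p(K)$ and $\hG_p(K_i)\to\hG_p(K)$.

\noindent (iv) There is an origin-symmetric convex body with $C^\infty$ boundary and positive curvature that has more than one $L_p$ Petty body.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem-compact} and Proposition \ref{prop-interior}, $w$-extremal bodies exist and belong to $\cK_0$. Their polars are exactly the $L_p$ Petty bodies of $K$.

\vskip 2mm\noindent (ii) The Petty bodies of the members of this family lie in one set $\cK(r',R')$. To see this, take any sequence $K_i$ in the family, with weights $w_i$ and Petty bodies $Q_i^\circ$. By compactness and Lemma \ref{lem-compact}, we may pass to a subsequence along which $w_i\to w>0$ uniformly and $Q_i\to Q$. The limit $Q$ is $w$-extremal, so $Q\in\cK_0$ by Proposition \ref{prop-interior}. Hence $Q_i^\circ\to Q^\circ\in\cK_0$, which proves the uniform bounds. Proposition \ref{prop-lip} now shows that $G_p$ is Lipschitz, as in the proof of Theorem \ref{thm-lip}. Since $G_p$ lies between two positive constants on the family, $\hG_p$ is Lipschitz as well.

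\vskip 2mm\noindent (iii) The weak convergence $S_{K_i}\to S_K$ shows that $K$ has a curvature function with the same bounds, and that $w_i\to w$ in the weak-$*$ topology of $L^\infty(\sigma)$. Let $\mathcal Q$ be the compact family of convex bodies $Q$ with $0\in Q\subset\rho\ball$ and $|Q|=\omega_n$. For large $\rho$, Lemma \ref{lem-compact} and approximation by bodies in $\cK_0$ give
$$\kappa G_p(K_i)=q\max_{Q\in\mathcal Q}\kappa E_{w_i}(Q)$$
for all $i$, and likewise for $K$. The functionals $E_{w_i}$ are equicontinuous on $\mathcal Q$ and converge to $E_w$ pointwise. So they converge uniformly, and the maxima converge. The limit $G_p(K)$ is finite and positive, so the assertion for $\hG_p$ follows.

\vskip 2mm\noindent (iv) The bodies $K_i=\{x:\sum_jx_j^{2i}+|x|^2/i\leq1\}$ are smooth and positively curved. They have the symmetries of the cube $Z=[-1,1]^n$ and converge to it. For $Q\in\cK_0$,
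$$nV_p(K_i,Q^\circ)\longrightarrow nV_p(Z,Q^\circ)=2^{n-1}\sum_{j=1}^n\big(\rho_Q(e_j)^q+\rho_Q(-e_j)^q\big).$$
Among ellipsoids of revolution of volume $\omega_n$, the limit is arbitrarily large for those elongated along $e_1$, and arbitrarily small for those elongated along $(1,\dots,1)$. Hence $G_p(K_i)\to\infty$ if $-n<p<0$, and $G_p(K_i)\to0$ if $p<-n$.

If each $K_i$ had only one Petty body $Q_i^\circ$, then $Q_i$ would have the symmetries of $Z$. With $t_i=\rho_{Q_i}(e_1)$, this gives $t_iZ^\circ\subset Q_i\subset t_iZ$. As $|Q_i|=\omega_n$, the bodies $Q_i$ would lie in one set $\cK(r',R')$. Then $G_p(K_i)$ would stay between two positive constants, a contradiction.
\end{proof}

\end{document}
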